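\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\MoM}{\mathrm{MoM}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The constant in the second moment of moments]{The leading constant in the second moment of moments of the Riemann zeta function}
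\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second moment of moments of the Riemann zeta function is
\[
\MoM_T(2,\b)=\frac1T\int_T^{2T}\Big(\int_{|h|\le(\log T)^\theta}|\zeta(\half+it+ih)|^{2\b}\,dh\Big)^2dt ,
\]
where $\theta>-1$. Curran found its order of magnitude for $0\le\b\le1$, with unspecified constants. For $0<\b<1$ we bound the leading constant explicitly from both sides, throughout the subcritical range and at the freezing point $\b=1/\sqrt2$. At that point, and for large $T$, we show that $\MoM_T(2,\b)$ lies between $0.70$ and $1.91$ times its conjectured asymptotic value. On the Riemann hypothesis these numbers become $0.96$ and $1.05$, and we also obtain explicit constants in the frozen phase.
\end{abstract}

\maketitle

\section{Introduction}

A central problem on the value distribution of the Riemann zeta function is to evaluate its moments. Keating and Snaith \cite{KS} conjectured that for $\b\ge0$
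\[
\frac1T\int_T^{2T}|\zeta(\half+it)|^{2\b}dt\sim a_\b f_\b(\log T)^{\b^2},
\]
where
\[
a_\b=\prod_p\Big(1-\frac1p\Big)^{\b^2}\sum_{j\ge0}\frac{d_\b(p^j)^2}{p^j},\qquad f_\b=\frac{G(1+\b)^2}{G(1+2\b)},
\]
and $G$ is the Barnes function. This is open for every non-integer $\b$. The order of magnitude is known for $\b\le2$ by work of Heap, Radziwi\l\l{} and Soundararajan \cite{HRS} and of Heap and Soundararajan \cite{HS}. On the Riemann hypothesis (RH) the constant is nearly known when $\b<1$. Conrey and Ghosh \cite{CG} proved the lower bound with $1/\Gamma(1+\b^2)$ in place of $f_\b$, and Heath-Brown \cite{HB} proved an upper bound which is larger than this by the factor $2/((1+\b^2)(2-\b))$. For explicit lower bounds at integer exponents see \cite{Sound,DP}.

In their study of large values of zeta in short intervals, Fyodorov and Keating \cite{FK} were led to the \emph{moments of moments}
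\[
\MoM_T(k,\b)=\frac1T\int_T^{2T}\Big(\int_{-H}^H|\zeta(\half+it+ih)|^{2\b}\,dh\Big)^kdt .
\]
Here and below $L=\log T$ and $H=L^\theta$, with $\theta>-1$ fixed. We take $k=2$. For random unitary matrices the corresponding asymptotics were proved by Claeys and Krasovsky \cite{CK}, and they change form at $\b=1/\sqrt2$. See \cite{KW,AN,CMNN} for other $k$ and other ensembles.

To state the prediction for zeta, put
\begin{gather*}
\mathcal A(h)=\prod_p\Big(1-\frac1p\Big)^{2\b^2}\Big|1-\frac1{p^{1+ih}}\Big|^{2\b^2}\int_0^{2\pi}\Big|\Big(1-\frac{e^{i\phi}}{p^{1/2}}\Big)\Big(1-\frac{e^{i\phi}}{p^{1/2+ih}}\Big)\Big|^{-2\b}\frac{d\phi}{2\pi},\\
K(h)=\mathcal A(h)L^{2\b^2}|\zeta(1+1/L+ih)|^{2\b^2},\qquad M_T=\int_{-H}^H\int_{-H}^HK(h_1-h_2)\,dh_1\,dh_2 .
\end{gather*}
The function $\mathcal A$ is continuous, $\mathcal A\asymp1$, and $\mathcal A(0)=a_{2\b}$. Call $(\b,\theta)$ \emph{unfrozen} if $0<\b<1$ and either $2\b^2\le1$ or $2\b^2<1+\theta$. In this range, inserting the arithmetic factor into the random matrix result gives the conjecture
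\begin{equation}\label{eq:conj}
\MoM_T(2,\b)\sim f_\b^2M_T .
\end{equation}
For example, if $\b=1/\sqrt2$ and $\theta\le0$ then $M_T\sim4(1+\theta)a_{\sqrt2}(\log T)^{1+\theta}\log\log T$.

The closest earlier work is that of Curran \cite{Cu1}. He showed in \cite[Theorem 1.3]{Cu1} that for $0\le\b\le1$ and $|h_1|,|h_2|\le H$
\begin{equation}\label{eq:order}
\frac1T\int_T^{2T}|\zeta(\half+it+ih_1)\zeta(\half+it+ih_2)|^{2\b}dt\asymp K(h_1-h_2),
\end{equation}
and hence that $\MoM_T(2,\b)\asymp M_T$. On RH he later extended \eqref{eq:order} to all positive exponents and any number of shifts \cite{Cu2,Cu3}. The constants in these results are not specified. Asymptotics are known for $\b=1$ by work of Kovaleva \cite{Kov}, and Bailey and Keating \cite{BK} derived them for integer exponents from the conjectures of \cite{CFKRS}.

Our aim is to replace the estimate $\MoM_T(2,\b)\asymp M_T$ by bounds that are numerically close to \eqref{eq:conj}. Throughout we write $\d=1-\b$ and $\mathcal R_\b=\Gamma(2-\b/2)^2/\Gamma(1+\b/2)^2$. The first two theorems are unconditional.

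\begin{theorem}\label{thm:upper}
If $(\b,\theta)$ is unfrozen then
\[
\MoM_T(2,\b)\le\big(U(\b,\tfrac12)\,U(\b,\tfrac1{22})+o(1)\big)M_T,
\]
where
\[
U(\b,\ell)=\ell^{-\b\d}\bigg(\frac{\Gamma(1+\d)}{\Gamma(\frac{5+\d^2}3)}\bigg)^{\d}\bigg(\frac{\mathcal R_\b\,e^{\d(1-\b^2)/12}\,\Gamma(1+\b)}{\Gamma(\frac{5+\b^2}3)}\Big(1+\frac{8\ell(1-\b^2)}{(2+\b)(3+\b^2)}\Big)\bigg)^{\b}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
If $(\b,\theta)$ is unfrozen then $\MoM_T(2,\b)\ge(\Lambda(\b)^2+o(1))M_T$, where
\begin{multline*}
\Lambda(\b)=2^{\b\d}\,\Gamma(1+\d)^2\bigg(\frac{\Gamma(1+\d)}{\Gamma(2+\frac{\d(1+\d)}3)}\bigg)^{-\b}\\
\times\bigg(\frac{\mathcal R_\b\,e^{\d(1-\d^2)/12}\,\Gamma(1+\b)}{\Gamma(2+\frac{\b(1+\b)}3)}\Big(1+\frac{4(1+\b)(2-\b)}{(2+\b)(4+\b^2)}\Big)\bigg)^{-\d}.
\end{multline*}
\end{theorem}

On RH the gap narrows considerably, and we can also enter the frozen phase.

\begin{theorem}\label{thm:RH}
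Assume RH.

\textup{(i)} If $(\b,\theta)$ is unfrozen then
\[
1+o(1)\le\Gamma(1+\b^2)^2\,\frac{\MoM_T(2,\b)}{M_T}\le\Upsilon(\b)+o(1),
\]
where
\begin{gather*}
\Upsilon(\b)=A_\b(2+2e_\b-A_\b)+D_\b\Big(\frac{2e_\b}{2-\b}+\int_{1/2}^1\frac{\b^2u^{\b^2-1}}{u-\b/2}\,du\Big),\\
A_\b=2^{-\b^2},\qquad D_\b=A_\b\frac{\b(1-\b+\b^2)}{2(1+\b^2)},\qquad e_\b=\frac{\b(1-\b)^2}{(1+\b^2)(2-\b)} .
\end{gather*}

\textup{(ii)} If $0<\b<1$ and $2\b^2>\max(1,1+\theta)$ then, with $C_\b=\frac{2\sqrt\pi\,\Gamma(\b^2-1/2)}{\Gamma(\b^2)\Gamma(4\b^2)}a_{2\b}$,
\[
C_\b+o(1)\le\frac{\MoM_T(2,\b)}{(\log T)^{4\b^2+\theta-1}}\le\frac{C_\b}{4\b^2(1-\b)}+o(1).
\]
\end{theorem}

Evaluating these formulae and rounding outwards, we find that for large $T$ the ratio $\MoM_T(2,\b)/(f_\b^2M_T)$ lies in the following intervals. The last column requires $\theta>0.62$, and the others hold for all $\theta>-1$.
\[
\begin{array}{l|cccc}
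\b&1/4&1/2&1/\sqrt2&9/10\\\hline
\text{unconditionally}&[0.40,\,2.04]&[0.55,\,2.32]&[0.70,\,1.91]&[0.88,\,1.31]\\
\text{on RH}&[0.94,\,1.10]&[0.93,\,1.07]&[0.96,\,1.05]&[0.99,\,1.09]
\end{array}
\]
At $\b=1/\sqrt2$, for instance, one has $f_\b^2\approx1.325$, $\Lambda(\b)^2\approx0.935$, $U(\b,\frac12)U(\b,\frac1{22})\approx2.521$ and $\Upsilon(\b)\approx1.085$.

\begin{rmk}
Both unconditional bounds for the ratio tend to $1$ as $\b\to1$. We do not prove \eqref{eq:conj} itself. We also obtain nothing unconditional in the frozen phase, and nothing on the boundary $2\b^2=1+\theta>1$.
\end{rmk}

As in \cite{RS,HRS,HS,Cu1}, we pass from twisted integer moments to fractional ones by H\"older's inequality. Those papers split the primes into many ranges and truncate an exponential on each, which is costly in the constants. We use instead one analytic family of polynomials imitating $|\zeta|^z$ for complex $z$, together with the lemma of Hirschman \cite{Hir} that underlies Stein's interpolation theorem. The two-piece test function in the lower bound follows Soundararajan \cite{Sound}.

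The second ingredient is that local averages of our shorter majorants are, in mean square, multiples of one fixed function. This lets us use long polynomials at one of the two shifts. On RH we combine the same idea with the arguments of \cite{CG,HB}, applied to each short interval separately.

Section \ref{sec:twisted} contains the mean value calculations. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:RH} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:RH}. We close the introduction with some notation. Fix a smooth $\rho\ge0$ of integral $1$ with compact support in $(1/2,4)$, and write
\[
\E F=\frac1T\int_\R F(t)\rho(t/T)\,dt,\qquad\wt F(t)=\int_{-H}^HF(t+h)\,dh,\qquad\ip{F_1}{F_2}=\frac{\E[\wt F_1\wt F_2]}{M_T}.
\]
For real $F$ let $\|F\|^2=\ip FF$. When $\zeta$ appears without an argument it means $\zeta(\half+it)$, and $W=|\zeta|^{2\b}$. We may take $\rho$ proportional to a close majorant or minorant of $1_{[1,2]}$, so it suffices to prove the theorems with $M_T\|W\|^2$ in place of $\MoM_T(2,\b)$. By \eqref{eq:order} we have $\|W\|\ll1$. For a positive rational $q=m/n$ in lowest terms let $[q]=mn$. For $\ka>0$ let $m_\ka$ be the measure $u^{\ka-1}du/\Gamma(\ka)$ on $[0,\infty)$, whose Laplace transform is $s^{-\ka}$.

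\section{Twisted moments and correlations}\label{sec:twisted}

\subsection{Twisted moments of zeta}
For tuples of shifts $\a=(\a_1,\dots,\a_j)$ and $\g=(\g_1,\dots,\g_k)$ with positive real parts, let
\[
D(q;\a,\g)=\sum_{qm_1\cdots m_j=n_1\cdots n_k}\ \prod_{r\le j}m_r^{-1/2-\a_r}\prod_{l\le k}n_l^{-1/2-\g_l}.
\]
Dividing by $\prod_{r,l}\zeta(1+\a_r+\g_l)$ leaves an Euler product that converges absolutely when the real parts exceed $-1/10$. This continues $D$ meromorphically. A \emph{swap} $S$ selects equally many entries of $\a$ and of $\g$, possibly none, negates them, and moves each to the other tuple. Denote the new tuples by $\a_S,\g_S$, and the sum of the selected entries by $\Sigma_S$.

\begin{lemma}\label{lem:twisted}
Let $(j,k,\lambda_0)$ be one of $(0,0,2)$, $(0,1,1)$, $(0,2,1)$, $(1,1,1)$, $(2,2,\frac2{11})$, and fix $\lambda<\lambda_0$. Let the shifts have real parts $O(1/L)$ and imaginary parts $O(H)$. If $j\ge1$ suppose that the numbers $\a_r,-\g_l$ are at mutual distance $\gg1/L$, and if $j=1$ suppose that $\a_1+\g_1\ll1/L$. Then for some $\ve_0>0$ and all $[q]\le T^\lambda$,
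\begin{multline*}
\E\Big[q^{-it}\prod_{r\le j}\zeta(\half+\a_r+it)\prod_{l\le k}\zeta(\half+\g_l-it)\Big]\\
=\sum_S\E\Big[\Big(\frac t{2\pi}\Big)^{-\Sigma_S}\Big]D(q;\a_S,\g_S)+O([q]^{-1/2}T^{-\ve_0}).
\end{multline*}
\end{lemma}

\begin{proof}
If $j=k=0$, use $|\log q|\gg[q]^{-1/2}$ for $q\ne1$ and integrate by parts repeatedly. If $j=0<k$, replace the product of zeta functions by its Dirichlet series weighted by $e^{-n/T^{10}}$, with error $O(T^{-2})$. Then argue in the same way, using $|\log(q/n)|\gg1/[q]$ for integers $n\ne q$.

If $j=k=1$, a translation in $t$ makes both shifts $O(1/L)$. By \cite[Lemma 5]{Young} only the diagonal terms of the approximate functional equation contribute. Moving their contour to $\Re s=-1/4$, as in the proof of \cite[Theorem 2.2]{Cu1}, gives the main term with error $O(T^\ve[q]^{-1/2}([q]/T)^{1/4})$.

If $j=k=2$, the formula holds with error $O(T^{-1/4+\ve}[q]^{7/8})$, which suffices as $\lambda<2/11$. This is \cite[Theorem 1.1]{HY}, extended to shifts of the present size in \cite[Section 2.2]{Cu1}. The gamma quotients used there equal $(t/2\pi)^{-\Sigma_S}(1+O(T^{-1+\ve}))$.
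\end{proof}

\subsection{Correlations of blocks}
A \emph{weight of length $\ell$} is a function $w$ on $[0,\infty)$ that vanishes for $u>\ell$ and comes with a representation $w=I^0w$, where
\[
I^zw(u)=\frac1{2\pi i}\int_{(1)}\wh w(s)s^{-z}e^{-su}\,ds
\]
and $\wh w$ decays faster than any power of $|s|$. For complex $a,b$ define $c_p(n)$ by
\[
\Big(1-\frac1p\Big)^{ab}\Big(1-\frac X{\sqrt p}\Big)^{-a}\Big(1-\frac{X^{-1}}{\sqrt p}\Big)^{-b}=\sum_{n\in\mathbb Z}c_p(n)X^n\qquad(|X|=1).
\]
Put $c_{a,b}(q)=\prod_pc_p(v_p(q))$, where $v_p$ is the $p$-adic valuation, and
\[
\Phi_{a,b}(t;w)=L^{ab}\sum_{q\in\mathbb Q_{>0}}c_{a,b}(q)\,w\Big(\frac{\log[q]}L\Big)q^{-it}.
\]
This finite sum imitates $\zeta^a\ol\zeta{}^{\,b}$. Its conjugate is $\Phi_{\ol b,\ol a}(t;\ol w)$, and
\begin{equation}\label{eq:special}
\Phi_{0,0}(t;w)=w(0),\qquad\Phi_{\b,0}(t;w)=\sum_n\frac{d_\b(n)}{n^{1/2+it}}\,w\Big(\frac{\log n}L\Big).
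\end{equation}

We give $\Phi_{a,b}$, $\zeta$ and $\ol\zeta$ the \emph{types} $(a,b)$, $(1,0)$ and $(0,1)$. A \emph{block} is a product of one or two polynomials $\Phi$ and one of $1,\ol\zeta,\ol\zeta{}^{\,2},\zeta\ol\zeta$, in which the types sum to $(\b,\b)$. Its \emph{length} is the sum of the lengths of its weights. A pair of blocks is \emph{admissible} in each of these cases:
\begin{itemize}
\item neither block contains zeta, and the total length is less than $2$;
\item exactly one block contains zeta, and the total length is less than $1$;
\item each block has the form $|\zeta\Phi|^2$ and length less than $1/11$.
\end{itemize}

We need a little uniformity. Suppose that the lengths are fixed, that all types have entries of modulus at most $R$, where $R\ge2$, and that for a fixed $C$ the weights satisfy
\begin{equation}\label{eq:weights}
\int_{(1)}|\wh w(s)||s|^N|ds|\le\exp(C(R+N)^C)\qquad(N\ge0).
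\end{equation}
A quantity is \emph{moderate} if its modulus is at most $\exp(C'R^{C'})$, with $C'$ independent of $R$, $T$ and the shifts.

\begin{prop}\label{prop:corr}
To each block $A$ one can attach a number $c(A)$ with the following property. If $A,B$ is an admissible pair, $|h_1|,|h_2|\le H$ and $h=h_1-h_2$, then
\[
\frac{\E[A(t+h_1)B(t+h_2)]}{K(h)}
\]
is moderate, and for fixed $A,B$ it tends to $c(A)c(B)$ as $|h|L\to\infty$.

Let $\Phi=\Phi_{a,b}(\cdot\,;w)$, $\Phi^*=\Phi_{b,a}(\cdot\,;w)$, $z=a+b$ and $\ka=|a|^2+|b|^2>0$. Whenever the argument on the left is a block,
\begin{align*}
c(|\Phi|^2)&=\int|w|^2\,dm_\ka,\qquad\qquad c(\ol\zeta\Phi)=I^aw(0),\\
c(|\zeta\Phi|^2)&=\int\Big(|I^zw|^2-2\Re\big(z\,I^{z+1}w\,\ol{I^zw}\big)\Big)dm_\ka,\\
c(\ol\zeta{}^{\,2}\Phi\ol{\Phi^*})&=2\Re\int I^{z+1}w\,\ol{I^zw}\,dm_\ka\qquad\text{if }a-b=1.
\end{align*}
\end{prop}

Before giving the proof we record the form in which this will be used. From now on $Y$ denotes a block $|\Phi_{\b,0}(\cdot\,;w)|^2$ with $c(Y)=1$. Its length is chosen so small that it forms an admissible pair with each block under consideration, including itself.

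\begin{cor}\label{cor:ip}
Let $(\b,\theta)$ be unfrozen. If $A,B$ is admissible then $\ip AB$ is moderate and tends to $c(A)c(B)$ as $T\to\infty$. If $A$ is real and $A,A$ is admissible, then $\|A-c(A)Y\|\to0$.
\end{cor}

\begin{proof}
For fixed $X$, the pairs with $|h_1-h_2|\le X/L$ contribute $O_X(HL^{4\b^2-1})$ to $M_T$. We check that this is $o(M_T)$. If $\theta\le0$ then $M_T\gg HL^{4\b^2-1}\int_1^{HL}x^{-2\b^2}dx$, and the integral tends to infinity. If $\theta>0$, the Dirichlet series of $\log\zeta$ shows that $\log|\zeta(1+1/L+i(h_1-h_2))|$ has non-negative mean on $[-H,H]^2$. Jensen's inequality then gives $M_T\gg H^2L^{2\b^2}$, which is enough because $2\b^2<1+\theta$. The first assertion now follows by integrating Proposition \ref{prop:corr}, and the second by expanding the square.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:corr}}
\emph{An Euler product.} Cauchy's estimate on the circles $|X|=p^{\pm(1/2-\ve)}$ gives $|c_p(n)|\le\exp(O_\ve(R^2))p^{-(1/2-\ve)|n|}$. For $p>R^{10}$ the circles $|X|=(\sqrt p/2R)^{\pm1}$ give $c_p(n)\ll(2R/\sqrt p)^{|n|}$, and Taylor expansion gives
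\[
c_p(0)=1+O\Big(\frac{R^4}{p^2}\Big),\quad c_p(1)=\frac a{\sqrt p}+O\Big(\frac{R^3}{p^{3/2}}\Big),\quad c_p(-1)=\frac b{\sqrt p}+O\Big(\frac{R^3}{p^{3/2}}\Big).
\]
Hence $\sup_q[q]^{1/2-\ve}|c_{a,b}(q)|$ is moderate for each fixed small $\ve>0$. So is $T^{-\ve}L^{R^2}$.

Take a bounded number of types $(a_j,b_j)$, real positions $g_j$, and variables $s_j$ with $\Re s_j>0$. By multiplicativity
\begin{multline}\label{eq:euler}
\sum_{\prod q_j=1}\ \prod_jL^{a_jb_j}c_{a_j,b_j}(q_j)[q_j]^{-s_j/L}q_j^{-ig_j}\\
=\mathcal B\prod_jL^{a_jb_j}\prod_{j\ne k}\zeta\Big(1+\frac{s_j+s_k}L+i(g_j-g_k)\Big)^{a_jb_k}
\end{multline}
for an Euler product $\mathcal B$. In the region $\Re s_j/L>-1/10$, the estimates above show that the local factors of $\mathcal B$ are $1+O(R^4p^{-8/5})$ for $p>R^{10}$, and are at most $\exp(O(R^2))$ in modulus for all $p$. So $\mathcal B$ is holomorphic and moderate there. By Cauchy's estimate, for bounded $s_j$ it differs by $O_R(1/L)$ from its value at $s=0$. If the positions are $h_1,h_2$ and the types at each position sum to $(\b,\b)$, then that value is $\mathcal A(h)$.

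\emph{Reduction to \eqref{eq:euler}.} Write each factor $|\zeta(\half+it+ig)|^2$ as the mean of
\[
\zeta(\half+it+ig+\sigma/L)\,\zeta(\half-it-ig+\sigma'/L)
\]
as $\sigma,\sigma'$ run over circles about $0$. There are at most four circles, and we give them distinct radii from $\{\frac14,\frac15,\frac16,\frac17\}$. Expand the polynomials and apply Lemma \ref{lem:twisted}. If both blocks contain zeta, assume for now that $h=0$ or $|h|\ge1/L$, so that the shifts are separated. The sum of $[\prod q_j]^{-1/2}\prod[q_j]^{-1/2}$ over $[q_j]\le T^2$ is at most $\prod_{p\le T^2}(1+O(1/p))=L^{O(1)}$. So the total error is a moderate multiple of $T^{-\ve_0/2}$, which is acceptable as $K(h)\gg1$.

Now insert the integral representations of the weights. Each swap $S$ gives $\E[(t/2\pi)^{-\Sigma_S}]$ times the integral of the right side of \eqref{eq:euler} against $\prod\wh w_j(s_j)\,ds_j/2\pi i$. The polynomials have $\Re s_j=1$. A shift $ig+s/L$ in $\a_S$ counts as a factor of type $(1,0)$ with position $g$ and variable $s$, and a shift $-ig+s/L$ in $\g_S$ counts as one of type $(0,1)$. These variables satisfy $|s|\le1/4$. After the zeta factors have been removed from $D$, the sum over the remaining $q_j$ is majorised by an Euler product with factors $1+O_R(p^{-1-1/(2L)})$. This justifies both the interchange of sum and integral and the analytic continuation of \eqref{eq:euler}.

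\emph{The size of each term.} For $1/2\le\Re s\le2$ and real $g$,
\begin{align*}
\log\zeta(1+s/L+ig)-\log\zeta(1+1/L+ig)&\ll1+\sum_p\frac{\min(1,|s-1|L^{-1}\log p)}{p^{1+1/(2L)}}\\
&\ll\log(2+|s|).
\end{align*}
This covers every pair $j,k$ that involves a polynomial. For the other pairs $a_jb_k\in\{0,1\}$. When $a_jb_k=1$ the argument of zeta is at distance $\gg1/L$ from the pole, and the factor is $\ll|\zeta(1+1/L+i(g_j-g_k))|$. Here we use the Laurent expansion and the bound $\zeta'/\zeta(1+v)\ll1/|v|+\log(2+|v|)$ in the classical zero-free region \cite[Chapter 3]{Tit}.

Suppose that after the swap the types sum to $(a',b')$ at $h_1$ and to $(a'',b'')$ at $h_2$. These sums are real. By \eqref{eq:weights} with $N=O(R^2)$, the term is a moderate multiple of
\[
L^{a'b'+a''b''}|\zeta(1+1/L+ih)|^{a'b''+a''b'}.
\]
Both sums are $(\b,\b)$, except for the two swaps that exchange one shift at $h_1$ with one at $h_2$. For these the sums are $(\b\mp1,\b\pm1)$ and $(\b\pm1,\b\mp1)$, so the term is a moderate multiple of $K(h)|\zeta(1+1/L+ih)|^2/L^2$. This is $O(K(h))$ always and $o(K(h))$ as $|h|L\to\infty$. We have proved the moderate bound, since the omitted case $0<|h|<1/L$ follows from the case $h=0$ by the Cauchy--Schwarz inequality.

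\emph{The limit.} Let $|h|L\to\infty$. For bounded $s$ we have $\zeta(1+s/L)\sim L/s$, and the bound for $\zeta'/\zeta$ gives $\log\zeta(1+s/L\pm ih)=\log\zeta(1+1/L\pm ih)+o(1)$. The remaining swaps amount to independent choices at the two positions, and a swap at one position carries the factor $e^{-\sigma-\sigma'}+o(1)$. By dominated convergence the limit is $c(A)c(B)$, where $c(A)$ is the integral of
\[
\prod_{j\ne k}(s_j+s_k)^{-a_jb_k}
\]
against the $\wh w_j$, the product running over the factors of $A$. Here $s_j=0$ for the zeta factors of $\ol\zeta$ and $\ol\zeta{}^{\,2}$. If $A$ contains $|\zeta|^2$, we add the swapped term and average over $\sigma,\sigma'$.

For $|\Phi|^2$ the kernel is $(s_1+s_2)^{-\ka}$, and for $\ol\zeta\Phi$ it is $s_1^{-a}$. For $\ol\zeta{}^{\,2}\Phi\ol{\Phi^*}$ we have $2a=z+1$ and $2\Re(a\ol b)=\ka-1$, so the kernel is
\[
(s_1+s_2)^{1-\ka}s_1^{-z-1}s_2^{-\ol z-1}=(s_1+s_2)^{-\ka}s_1^{-z}s_2^{-\ol z}(s_1^{-1}+s_2^{-1}).
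\]
For $|\zeta\Phi|^2$ it is $(s_1+s_2)^{-\ka}$ times the mean of
\[
\frac{J(\sigma,\sigma')-e^{-\sigma-\sigma'}J(-\sigma',-\sigma)}{\sigma+\sigma'},
\]
where $J(\sigma,\sigma')=(s_1+\sigma')^{-a}(s_1+\sigma)^{-b}(s_2+\sigma')^{-\ol b}(s_2+\sigma)^{-\ol a}$. This quotient is holomorphic for $|\sigma|,|\sigma'|\le1/4$. Its mean is therefore its value at the origin, which is $s_1^{-z}s_2^{-\ol z}(1-z/s_1-\ol z/s_2)$. The stated formulae follow on writing $(s_1+s_2)^{-\ka}=\int e^{-(s_1+s_2)u}dm_\ka(u)$.\qed

\section{Upper Bounds}\label{sec:upper}

We interpolate in the strip $-\d\le\Re z\le\b$, which has width one. For $0<p<1$ let $\omega_p$ be harmonic measure on its boundary, seen from the point $\b-p$. It gives mass $p$ to the left edge, and its density is $O(e^{-\pi|\Im z|})$. From now on ``moderate'' refers to $R=2+|z|$, so the logarithm of a moderate function has an $\omega_p$-integrable majorant.

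\begin{prop}\label{prop:interp}
Let $F_z(t)$ be continuous in $(z,t)$. For each $t$, suppose that it is holomorphic in $z$ on the closed strip and is $O(\exp(|z|^C))$ there for some $C$. Put $V_z=|F_z|^2$ on the right edge and $V_z=|\zeta F_z|^2$ on the left edge. Then for every continuous $B\ge0$
\[
\ip{|\zeta|^{2p}|F_{\b-p}|^2}B\le\exp\int\log\ip{V_z}B\,d\omega_p(z).
\]
\end{prop}

\begin{proof}
Hirschman's lemma (\cite{Hir}, or \cite[Chapter V, Lemma 4.2]{SW}) states that $\log|F_{\b-p}|\le\int\log|F_z|\,d\omega_p$ under this growth condition. Hence $|\zeta|^{2p}|F_{\b-p}|^2\le\exp\int\log V_z\,d\omega_p$ for each $t$. By Jensen's inequality
\[
\exp\int\log\frac{V_z}{\ip{V_z}B}\,d\omega_p\le\int\frac{V_z}{\ip{V_z}B}\,d\omega_p .
\]
Apply the positive linear functional $\ip\cdot B$, which takes the right side to $1$.
\end{proof}

Next we choose the weights. Let $\eta_0$ be the probability density proportional to $\exp(-1/((v-1)(2-v)))$ on $(1,2)$. Given $0<\ell\le1/2$ and a small $\ve>0$, put $\eta(v)=\ve^{-1}\eta_0((\ell-v)/\ve)$ and
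\[
w_z(u)=\int\eta(v)\Big(1-\frac uv\Big)_+^{r}dv,\qquad r=\frac{1-z}2 .
\]
This is holomorphic for $\Re z<1$, and $w_z(0)=1$. It is a weight of length $\ell-\ve$ with
\[
\wh w_z(s)=\Gamma(r+1)s^{-r-1}\int\eta(v)v^{-r}e^{sv}\,dv .
\]
Since $\eta^{(n)}\ll_\ve C_\ve^n\,n!^2$, repeated integration by parts proves \eqref{eq:weights} throughout the strip. For $\Re(r+\xi)>0$ we have
\begin{equation}\label{eq:frac}
I^\xi w_z(u)=\frac{\Gamma(r+1)}{\Gamma(r+\xi+1)}\int\eta(v)v^\xi\Big(1-\frac uv\Big)_+^{r+\xi}dv .
\end{equation}
For $\nu\in\{0,1\}$ let $\ka=(\nu+|z|^2)/2$ and
\[
N_\nu(z)=\begin{cases}\displaystyle\int|w_z|^2\,dm_\ka&\text{if }\Re z=\b,\\[8pt]
\displaystyle\int\Big(|I^zw_z|^2+2\Re\big((\nu-z)I^{z+1}w_z\,\ol{I^zw_z}\big)\Big)dm_\ka&\text{if }\Re z=-\d.\end{cases}
\]
These numbers will arise as limits of non-negative quantities, so $N_\nu\ge0$. Let $\mathcal N(\nu,p,\ell,\ve)=\exp\int\log N_\nu\,d\omega_p$. The case $\nu=1$ is needed only in the next section.

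\begin{prop}\label{prop:const}
Put $\ka_+=\frac12\big(\nu+\b^2+\frac{1-(1-p)^2}3\big)$ and $\ka_-=\frac12\big(\nu+\d^2+\frac{1-p^2}3\big)$. Then
\begin{multline*}
\limsup_{\ve\to0}\mathcal N(\nu,p,\ell,\ve)\le\bigg(\frac{\ell^{\ka_+}\Gamma(1+\d)}{\Gamma(1+\d+\ka_+)}\bigg)^{1-p}\\
\times\bigg(\frac{\ell^{\ka_--2\d}\,\mathcal R_\b\,e^{\d(1-p^2)/12}\,\Gamma(1+\b)}{\Gamma(1+\b+\ka_-)}\Big(1+\frac{8\ell(1+\b)(\nu+\d)}{(2+\b)(3+\nu+\b^2)}\Big)\bigg)^p .
\end{multline*}
\end{prop}

We first deduce the upper bound from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $p=\b$ and $F_z=\Phi_{z/2,z/2}(\cdot\,;w_z)$. The growth condition in Proposition \ref{prop:interp} follows from the bound for $c_{a,b}(q)$ in Section \ref{sec:twisted}. By \eqref{eq:special} we have $F_0=1$, so
\begin{equation}\label{eq:key}
\ip WB\le\exp\int\log\ip{V_z}B\,d\omega_\b(z)\qquad(B\ge0).
\end{equation}
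On both edges $V_z$ is a block of length $2\ell-2\ve$, and $c(V_z)=N_0(z)$.

First let $\ell=1/2$ and $B=Y$. By Corollary \ref{cor:ip}, $\ip{V_z}Y$ is moderate and tends to $N_0(z)$. Fatou's lemma gives
\[
\limsup_{T\to\infty}\ip WY\le\mathcal N(0,\b,\tfrac12,\ve).
\]
Next let $\ell=1/22$ and $B=W$. Now the pair $V_z,V_z$ is admissible. Since $\|W\|\ll1$, Corollary \ref{cor:ip} and the Cauchy--Schwarz inequality show that $\ip{V_z}W$ is moderate, and that for each fixed $z$
\[
\ip{V_z}W=N_0(z)\ip YW+o(1).
\]
Using \eqref{eq:key} and Fatou's lemma again, we obtain
\[
\limsup_{T\to\infty}\|W\|^2\le\mathcal N(0,\b,\tfrac1{22},\ve)\,\mathcal N(0,\b,\tfrac12,\ve).
\]
Let $\ve\to0$. For $\nu=0$ and $p=\b$ we have $\ka_+=\b(1+\b)/3$ and $\ka_-=\d(1+\d)/3$, and the bound in Proposition \ref{prop:const} equals $U(\b,\ell)$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:const}}
By \eqref{eq:frac}, $N_\nu(z)$ is moderate uniformly in $\ve$. So by Fatou's lemma we may replace it by its limit as $\ve\to0$. We have $\int(1-u/\ell)_+^x\,dm_\ka=\ell^\ka\Gamma(1+x)/\Gamma(1+x+\ka)$. Thus the limit is $\ell^\ka\Gamma(1+\d)/\Gamma(1+\d+\ka)$ on the right edge, and on the left edge it is
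\begin{equation}\label{eq:left}
\ell^{\ka-2\d}\bigg|\frac{\Gamma(\frac{3-z}2)}{\Gamma(\frac{3+z}2)}\bigg|^2\frac{\Gamma(1+\b)}{\Gamma(1+\b+\ka)}\Big(1+\frac{4\ell(1+\b)}{1+\b+\ka}\Re\frac{\nu-z}{3+z}\Big).
\end{equation}
Write $y=\Im z$. On the left edge $\Re\frac{\nu-z}{3+z}\le\frac{\nu+\d}{2+\b}$ and $1+\b+\ka\ge(3+\nu+\b^2)/2$. So the last factor of \eqref{eq:left} is at most the last factor in the proposition.

Let $\psi=\Gamma'/\Gamma$. Its partial fraction expansion gives
\[
\Re\psi(x+iy/2)\le\psi(x)+\frac{y^2}4\sum_{n\ge0}(n+x)^{-3}\qquad(x>0).
\]
The sum is convex in $x$, so its mean over $|x-\frac32|\le\frac\d2$ is at most its mean over $[1,2]$, which is $\frac12$. Integrating over $|x-\frac32|\le\frac\d2$ shows that the squared modulus in \eqref{eq:left} is at most $\mathcal R_\b e^{\d y^2/4}$.

The harmonic polynomial $xy^2-(x^3-x)/3$ vanishes on $x=0$ and equals $y^2$ on $x=1$. Therefore the conditional $\omega_p$-mean of $y^2$ is $(1-p^2)/3$ on the left edge and $(1-(1-p)^2)/3$ on the right edge. The conditional means of $\ka$ are then $\ka_-$ and $\ka_+$. As $-\log\Gamma$ is concave, Jensen's inequality on each edge completes the proof.\qed

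\section{Lower Bounds}\label{sec:lower}

Here the second shift is removed by the inequality
\begin{equation}\label{eq:CS}
\|W\|\ge\frac{\ip WY}{\|Y\|}=(1+o(1))\ip WY ,
\end{equation}
and no twisted fourth moment is needed.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write the functional equation on the critical line as $\zeta=\chi\ol\zeta$, where $|\chi|=1$. Take $\ell=1/2$ and put
\[
P_z=\Phi_{\frac{z+1}2,\frac{z-1}2}(\cdot\,;w_z),\qquad Q_z=\Phi_{\frac{z-1}2,\frac{z+1}2}(\cdot\,;w_z),\qquad F_z=P_z+\chi Q_z .
\]
Let $z_0=\b-\d$. The Cauchy--Schwarz inequality and Proposition \ref{prop:interp} with $p=\d$ give
\begin{equation}\label{eq:lowerkey}
|\ip{\ol\zeta F_{z_0}}Y|^2\le\ip WY\,\ip{|\zeta|^{2\d}|F_{z_0}|^2}Y\le\ip WY\exp\int\log\ip{V_z}Y\,d\omega_\d(z).
\end{equation}
Since $z_0$ is real, $\ol\zeta F_{z_0}=2\Re(\ol\zeta P_{z_0})$, and $P_{z_0}$ has type $(\b,\b-1)$. By Corollary \ref{cor:ip} the left side of \eqref{eq:lowerkey} tends to $4(I^\b w_{z_0}(0))^2$. By \eqref{eq:frac}, this in turn tends to $4\ell^{2\b}\Gamma(1+\d)^2$ as $\ve\to0$.

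On the left edge
\[
V_z=|\zeta P_z|^2+|\zeta Q_z|^2+2\Re(\ol\zeta{}^{\,2}P_z\ol{Q_z}).
\]
The three products are blocks of length $1-2\ve$, with $\ka=(1+|z|^2)/2$. Proposition \ref{prop:corr} and Corollary \ref{cor:ip} give $\ip{V_z}Y\to2N_1(z)$.

On the right edge $V_z=|P_z|^2+|Q_z|^2+2\Re(\ol\chi P_z\ol{Q_z})$. The first two terms contribute $2N_1(z)+o(1)$. For the third, Stirling's formula gives
\[
\ol{\chi}(t)=\exp\Big(it\log\frac t{2\pi e}-\frac{i\pi}4\Big)+O(1/t).
\]
One integration by parts shows that $\E[\ol\chi(t+h)q^{-it}]\ll1/T$ for $|h|\le H$ and $[q]\le T^\lambda$, if $\lambda<1$ is fixed. The moduli of the coefficients of $(P_z\ol{Q_z})(t+h_1)Y(t+h_2)$ sum to $O_z(T^{1/2})$. So the third term contributes $o(1)$, and again $\ip{V_z}Y\to2N_1(z)$.

On both edges $\ip{V_z}Y$ is moderate, because $|F_z|^2\le2|P_z|^2+2|Q_z|^2$. Applying Fatou's lemma in \eqref{eq:lowerkey} and then letting $\ve\to0$, we deduce from \eqref{eq:CS} that
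\[
\liminf_{T\to\infty}\|W\|\ge\frac{2^{1-2\b}\,\Gamma(1+\d)^2}{\limsup_{\ve\to0}\mathcal N(1,\d,\frac12,\ve)} .
\]
In Proposition \ref{prop:const} we now have $\ka_+=(2+\b^2)/3$ and $\ka_-=(2+\d^2)/3$, and the total power of $\ell$ is $1-\b\d-2\d^2$. Substituting shows that the right side is at least $\Lambda(\b)$.
\end{proof}

\section{Bounds on the Riemann Hypothesis}\label{sec:RH}

Assume RH, and let $0<\b<1$ and $\ka=\b^2$. Call a function $\mathcal E(t)$ \emph{negligible} if $\E|\mathcal E|^2=o(M_T)$. For fixed $\sigma>0$ put
\[
\varphi(u)=\frac{1-e^{-\sigma(2u-\b)}}{2\sigma}.
\]
This function is increasing and concave, and it vanishes at $\b/2$. It is at most $u-\b/2$, and tends to $u-\b/2$ locally uniformly as $\sigma\to0$. The next proposition is a short interval form of the two ingredients of \cite{CG,HB}.

\begin{prop}\label{prop:spectral}
There are positive measures $\mu_t$ on $[0,\infty)$, of total mass $\wt W(t)$, with the following properties.

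\textup{(a)} If $w$ is real, even and smooth with compact support in $(-1,1)$, and $A=|\Phi_{\b,0}(\cdot\,;w)|^2$, then $\int w^2\,d\mu_t-\wt A(t)$ is negligible.

\textup{(b)} The integral $\int\varphi\,d\mu_t$ is bounded above by a negligible function.
\end{prop}

\begin{proof}
On RH the function $F(s)=((1-1/s)\zeta(s))^\b$, with $F(+\infty)=1$, is holomorphic for $\Re s>1/2$. It is continuous and $O(|s|^{1/100})$ on the closed half plane. Let $g(t)=F(\half+it)$, so that $|g|^2=W$, and let $g_t(h)=\mathbf 1(h)g(t+h)$, where $\mathbf 1$ is the indicator function of $[-H,H]$.

Consider an even function $w(u)=\int k(y)e^{-iyu}dy$ with $k(y)\ll(1+y^2)^{-1}$, and define $\mathcal T_wf(h)=\int k(y)f(h+y/L)\,dy$. Let $\mu_t$ be the image of the measure $\frac1{2\pi}|\int g_t(h)e^{ihv}dh|^2\,dv$ under $v\mapsto|v|/L$. By Plancherel's theorem it has mass $\wt W(t)$, and
\[
\int|w|^2\,d\mu_t=\int_\R|\mathcal T_wg_t(h)|^2\,dh .
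\]
We compare $\mathcal T_wg_t(h)$ with $\mathbf 1(h)\mathcal T_wg(t+h)$. Their difference is
\[
\int k(y)\Delta_y(t,h)\,dy,\qquad\Delta_y(t,h)=\big(\mathbf 1(h+y/L)-\mathbf 1(h)\big)g(t+h+y/L).
\]
As a function of $h$, $\Delta_y$ is supported on two intervals of length $\min(2H,|y|/L)$. For $|y|\le\sqrt T$, the upper bound in \eqref{eq:order} and the estimate $M_T\gg HL^{4\ka-1}$ give
\[
\E\Big(\int|\Delta_y|^2dh\Big)^2\ll\min(M_T,\,y^2L^{4\ka-2})\ll M_T\min\Big(1,\frac{y^2}{HL}\Big).
\]
We use the norm $(\E(\int|\cdot|^2dh)^2)^{1/4}$. In it the range $|y|>\sqrt T$ contributes $O(T^{-1/4})$, by the pointwise bound for $F$. Since $HL\to\infty$, Minkowski's inequality and dominated convergence show that the difference has norm $o(M_T^{1/4})$. Also $\mathcal T_wg_t$ has norm $O(M_T^{1/4})$. Hence
\begin{equation}\label{eq:comm}
\int|w|^2\,d\mu_t-\int_{-H}^H|\mathcal T_wg(t+h)|^2\,dh\quad\text{is negligible.}
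\end{equation}

For $w$ as in (a), $k$ is entire and $k(y)\ll_Ne^{|\Im y|}(1+|y|)^{-N}$. Move the integral defining $\mathcal T_wg(t)$ to $\Im y=-2L/3$. There $F(s)=\sum d_\b(n)n^{-s}+O(1/|s|)$, so \eqref{eq:special} gives $\mathcal T_wg(t)=\Phi_{\b,0}(t;w)+O(T^{-1/3})$ for $t\asymp T$. This proves (a).

For $w(u)=e^{-\sigma|u|}$, $k$ is a Poisson kernel and $\mathcal T_wg(t)=F(\half+\sigma/L+it)$. On RH the Hadamard product shows that $|\xi(x+it)|$ increases for $x\ge1/2$, where $\xi$ is the completed zeta function. By Stirling's formula $|\mathcal T_wg(t)|^2\ge(e^{-\b\sigma}+o(1))W(t)$ uniformly for $t\asymp T$. With \eqref{eq:comm} this proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:RH}(i)}
Let $f$ be bounded and piecewise continuous on $[0,\infty)$, vanishing beyond some $\lambda<1$, and let $Y$ have length less than $1-\lambda$. We claim that
\begin{gather}
\E\Big[\wt Y\int f\,d\mu_t\Big]=\Big(\int f\,dm_\ka+o(1)\Big)M_T,\label{eq:long}\\
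\int f\,d\mu_t-\wt Y(t)\int f\,dm_\ka\quad\text{is negligible if }\lambda<\tfrac12 .\label{eq:short}
\end{gather}
For $f=w^2$ these follow from Proposition \ref{prop:spectral}(a) and Corollary \ref{cor:ip}. Every smooth even $f$ is a difference of two such squares with slightly larger support. A general $f$ lies between two smooth even functions whose difference has arbitrarily small $m_\ka$-integral, and the claim follows from the positivity of $\mu_t$.

Taking $f=1_{[0,\lambda]}$ in \eqref{eq:long} gives $\ip WY\ge\lambda^\ka/\Gamma(1+\ka)+o(1)$. The lower bound follows from \eqref{eq:CS} on letting $\lambda\to1$.

For the upper bound fix $\b/2<\tau<1/2<\lambda<1$. The Cauchy--Schwarz inequality gives
\[
\mu_t(\tau,\infty)^2\le\int_{(\tau,\infty)}\varphi\,d\mu_t\int_{(\tau,\infty)}\frac{d\mu_t}\varphi .
\]
By Proposition \ref{prop:spectral}(b), there is therefore a negligible $\mathcal E$ such that
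\[
\wt W(t)^2\le\mu_t[0,\tau]\,\big(\mu_t[0,\tau]+2\mu_t(\tau,\infty)\big)+\Big(\mathcal E(t)-\int_{[0,\tau]}\varphi\,d\mu_t\Big)\int_{(\tau,\infty)}\frac{d\mu_t}\varphi .
\]
In each of the two products the second factor is $O(\wt W(t))$. By \eqref{eq:short}, the first factors differ negligibly from $A\wt Y$ and $D\wt Y$, where
\[
A=m_\ka[0,\tau],\qquad D=-\int_0^\tau\varphi\,dm_\ka\ge A\Big(\frac\b2-\frac{\ka\tau}{1+\ka}\Big)>0 .
\]
Thus $\E\wt W^2\le\E[\wt Y\int f\,d\mu_t]+o(M_T)$, where now $f=A$ on $[0,\tau]$ and $f=2A+D/\varphi$ on $(\tau,\infty)$.

Put $C=f(\lambda)/\varphi(\lambda)>0$. By Proposition \ref{prop:spectral}(b) the last inequality remains true with $f-C\varphi$ in place of $f$. This function is non-positive beyond $\lambda$, so \eqref{eq:long} yields
\[
\limsup_{T\to\infty}\|W\|^2\le\int_0^\lambda(f-C\varphi)\,dm_\ka .
\]
Finally let $\sigma\to0$, $\tau\to1/2$ and $\lambda\to1$. Then $\Gamma(1+\ka)A\to A_\b$ and $\Gamma(1+\ka)D\to D_\b$, while $-\Gamma(1+\ka)\int_0^\lambda\varphi\,dm_\ka/\varphi(\lambda)\to e_\b$. After multiplication by $\Gamma(1+\ka)^2$ the right side tends to
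\[
A_\b^2+2A_\b(1-A_\b)+D_\b\int_{1/2}^1\frac{\ka u^{\ka-1}}{u-\b/2}\,du+e_\b\Big(2A_\b+\frac{2D_\b}{2-\b}\Big),
\]
which is $\Upsilon(\b)$.\qed

\subsection{Proof of Theorem \ref{thm:RH}(ii)}
The mean square of $\zeta(1+1/L+ih)$ over $1\le h\le2H+2$ is bounded \cite[Section 7.2]{Tit}. So in the present range $M_T\asymp HL^{4\ka-1}$, and the pairs with $|h_1-h_2|>X/L$ contribute a proportion $O(X^{1-2\ka})+o(1)$ of $M_T$. Define a measure on $[0,\infty)^2$ by
\[
\Pi_T=\frac{\E[\mu_t\otimes\mu_t]}{2a_{2\b}HL^{4\ka-1}} .
\]
Its mass is bounded, and it is this mass that we must estimate.

Let $w_1,w_2$ be as in Proposition \ref{prop:spectral}(a), with lengths summing to less than $1$, and let $A_1,A_2$ be the corresponding blocks. Suppose that $h_1-h_2=x/L$ with $x$ bounded. The reduction to \eqref{eq:euler} shows that $\E[A_1(t+h_1)A_2(t+h_2)]/(a_{2\b}L^{4\ka})$ converges uniformly to the integral of
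\[
(s_1+s_2)^{-\ka}(s_3+s_4)^{-\ka}(s_1+s_4+ix)^{-\ka}(s_2+s_3-ix)^{-\ka}
\]
against $\wh w_1(s_1)\wh w_1(s_2)\wh w_2(s_3)\wh w_2(s_4)\prod ds_j/2\pi i$. Large $x$ are controlled by the bound in Proposition \ref{prop:corr}. By Plancherel's theorem the last two factors have integral $C_0(s_1+s_2+s_3+s_4)^{1-2\ka}$ over $x\in\R$, where $C_0=2\pi\Gamma(2\ka-1)/\Gamma(\ka)^2$. Hence
\[
\int w_1(u_1)^2w_2(u_2)^2\,d\Pi_T\to C_0\iiint w_1(y_1+y)^2w_2(y_2+y)^2\,dm_\ka(y_1)\,dm_\ka(y_2)\,dm_{2\ka-1}(y).
\]
Linear combinations of these test functions uniformly approximate every continuous function with compact support in $\{u_1,u_2\ge0,\ u_1+u_2<1\}$. So the image $\Pi_T'$ of $\Pi_T$ under $(u_1,u_2)\mapsto u_1+u_2$ converges vaguely on $[0,1)$ to $C_1m_{4\ka-1}$, where
\[
C_1=2^{1-2\ka}C_0=\frac{\sqrt\pi\,\Gamma(\ka-\half)}{\Gamma(\ka)} .
\]
The mass of $\Pi_T$ is therefore at least $C_1/\Gamma(4\ka)+o(1)$, which is the lower bound.

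For the upper bound put $f(u)=\varphi(0)+\varphi(u)$. Concavity gives $f(u_1+u_2)\le\varphi(u_1)+\varphi(u_2)$, so $\int f\,d\Pi_T'\le o(1)$ by Proposition \ref{prop:spectral}(b). Fix $\b<\lambda<1$, and take $\sigma$ so small that $f(\lambda)>0$. As $f$ is increasing, the mass of $\Pi_T$ is at most
\[
\int_{[0,\lambda]}\Big(1-\frac{f(u)}{f(\lambda)}\Big)d\Pi_T'(u)+o(1).
\]
Let $T\to\infty$, then $\sigma\to0$ and $\lambda\to1$. The limit is
\[
C_1\int_0^1\frac{1-u}{1-\b}\,dm_{4\ka-1}(u)=\frac{C_1}{4\ka(1-\b)\Gamma(4\ka)},
\]
as required.\qed

\end{document}
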